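\documentclass[aps,prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Rm}{\mathrm{Rm}}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\stat}[2]{\medskip\noindent\textbf{#1.} \textit{#2}\medskip}
\newcommand{\pf}{\noindent\textit{Proof.} }
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\title{About Global Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On any closed manifold, the lapse of vacuum gravity can be fixed as a single covariant functional of the canonical data so that the evolution with zero shift never breaks down. Every solution of the constraints then evolves for all times, and its slices cover the whole maximal globally hyperbolic development. No symmetry, smallness or mean curvature condition is needed, and the cosmological constant is arbitrary.
\end{abstract}
\maketitle

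\section{On Slicing Conditions}

In Newtonian mechanics, and for an inertial observer in special relativity, one instant determines all the others. It is moved parallel to itself, and the resulting hypersurfaces fill space-time. Nothing changes if the construction is started again from a later instant. In general relativity the rule that advances an instant is a slicing condition, and it is not evident that any such rule has both properties. We show here that one does. We first recall the canonical setting.

Let $\Sigma$ be a closed connected manifold of dimension $n\ge2$ and let $\Lambda$ be real. Denote by $\C$ the set of smooth data\footnote{The signature is $-+\cdots+$. The connection and curvature of the space-time metric $g$ are $\nabla$ and $\Rm$, and the connection of $h$ is $D$. A \emph{slice} is a smooth spacelike Cauchy hypersurface, $\nu$ is its future unit normal, and $K(X,X')=g(\nabla_X\nu,X')$. The Lorentzian distance is $d$; for sets it means the supremum over their points. For a future unit vector $u$, $|\cdot|_u$ is the norm of $g+2u^\flat\otimes u^\flat$. The \emph{tilt} between two such vectors is $-g(u,u')\ge1$, and a bound on it makes their norms equivalent. A star denotes a sum of contractions. The constants $C(\cdot)$ and the increasing functions $F(\cdot)$ may change from line to line, and may also depend on $\Sigma$ and $\Lambda$.} $z=(h,K)$ on $\Sigma$ satisfying
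\[
R-|K|^2+(\tr K)^2=2\Lambda,\qquad D^jK_{ij}=D_i\tr K,
\]
with the $C^\infty$ topology. For zero shift, Hamilton's equations \cite{ADM} are
\begin{equation}
\partial_th_{ij}=2NK_{ij},\quad
\partial_tK_{ij}=D_iD_jN-N\Big(R_{ij}+(\tr K)K_{ij}-2K_{ik}K^k{}_j-\tfrac{2\Lambda}{n-1}h_{ij}\Big).
\label{adm}
\end{equation}
They become a closed autonomous system once the lapse is given as a functional $N[z]$.

Maia \cite{Maia} proposed to define time by the choice $N=1$, which is covariant and involves only the canonical data. The same slicing underlies the reference fluids of \cite{fluid}. This time is only local: in any development, a small dent in a slice makes its normal geodesics focus as soon as one pleases, at a regular point.

Other geometric choices do better under additional hypotheses. Constant mean curvature time \cite{York} is absent from some vacuum space-times \cite{CIP}. When present it can fail to cover the development, as is proved for dust and expected for vacuum universes that form black holes \cite{Rendall}. Harmonic and related slicings can form gauge shocks \cite{Alcubierre}. Inverse mean curvature flow foliates the future of a slice whose mean curvature has the right sign, under energy and volume decay conditions \cite{IMCF}. Cosmological time \cite{AGH} and the Cauchy Busemann function \cite{Minguzzi} require global hypotheses and need not be smooth. Closest to our aim is Henkel's prescribed mean curvature slicing \cite{Henkel}, an autonomous rule that can start from slices of variable mean curvature. Henkel proved local existence, asked whether the foliation covers the space-time, and obtained global results under symmetry assumptions.

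On the other hand, each globally hyperbolic space-time taken separately has a global shiftless foliation through any given slice \cite{BS}. Its lapse can be made bounded, and it can be made invariant under a compact group \cite{Muller}. These foliations are assembled from choices, and nothing makes the one built from a later leaf agree with the original, so they do not define a functional $N[z]$. The covariant gauge fixings of H\'aj\'{\i}\v{c}ek and Kijowski \cite{HK} treat families of solutions, but locally in phase space and away from symmetric solutions. To our knowledge no slicing condition has been shown to work globally for all data.

To state the result we measure the size of a slice. Fix a metric $h_*$ on $\Sigma$. Let $Q(h)$ be the infimum of the $q$ such that $e^{-q}h_*\le\phi^*h\le e^qh_*$ for some diffeomorphism $\phi$. Put $l=n+3$, $m=l+n$ and
\begin{equation}
\rho=Q(h)+\sum_{a\le l}\sup|D^aK|+E,\qquad
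E=\sum_{a\le m}\int_\Sigma|\nabla^a\Rm|_\nu^2\,dv_h .
\end{equation}
The field equations express $\nabla^a\Rm$ through the data, so $\rho$ is a continuous, diffeomorphism invariant function on $\C$.

\stat{Theorem}{For every $B>0$ there is a map $N:\C\to C^\infty(\Sigma)$, with $0<N\le1$, such that:\\
(a) $N$ is continuous, $N[\phi^*z]=\phi^*N[z]$ for every diffeomorphism $\phi$ of $\Sigma$, and $N[z]\equiv1$ whenever $\rho(z)\le B$.\\
(b) For every $z\in\C$, equations (\ref{adm}) with $N=N[h(t),K(t)]$ have a unique smooth solution in $\C$ starting at $z$. It exists for all $t\in\mathbb R$, and these solutions form a continuous flow on $\C$.\\
(c) For every $z\in\C$, the space-time $(\mathbb R\times\Sigma,\,-N^2dt^2+h(t))$ is the maximal globally hyperbolic development of $z$.}

Thus the time of \cite{Maia} may be kept on any sublevel set of $\rho$, and corrected beyond it so as to become global. We use three standard facts.

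(A) Each $z\in\C$ has a unique maximal globally hyperbolic development $M(z)$, which is also the maximal development of each of its slices \cite{CBG}. Each slice is a leaf of a splitting $M=\mathbb R\times\Sigma$ into slices $\{\tau=\mathrm{const}\}$ orthogonal to $\partial_\tau$ \cite{BS}. The slices of $M$ are the spacelike graphs in this splitting, and they remain slices when deformed through spacelike immersions.

(B) Cauchy stability \cite{HE,Ringstrom}. If $z_\alpha\to z$, there are embeddings of regions exhausting $M(z)$ into $M(z_\alpha)$, matching the initial slices, under which the metrics $g_\alpha$ converge to $g$ in $C^\infty$ on compact sets. We identify points through these embeddings.

(C) Uniform local existence. Suppose that $Q$ is bounded, and that $K$ and the curvature of $h$ are bounded together with their first $l$ derivatives. Then $M(z)$ contains a Gaussian collar $|s|\le w$ of the initial slice, whose leaves have $|K|\le1/w$, with $w>0$ depending only on the bounds. This is the local existence theorem in wave coordinates \cite{Ringstrom}, applied in the harmonic charts of uniform size that the bounds provide \cite{Petersen}.

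Gaussian slices can be kept regular by slowing them down uniformly, but then they stall. The lapse has to remain large wherever there is room to advance. In the next section we construct lapses that do this and keep a slice under control for a time \emph{independent of its size}. In Section III these are used in successive ranges of $\rho$. An evolution that missed a point would cross infinitely many such ranges, and would approach the point by a fixed amount in each.

\section{Shiftless Deformations}

We begin with the behaviour of $\rho$ under deformations. A space-time tensor $\Theta$ satisfies $|D|\Theta|_\nu|\le|\nabla\Theta|_\nu+C|K||\Theta|_\nu$ along a slice. The volume and the scalar Sobolev constants of $h$ are controlled by $Q$. Hence $n$ applications of the Sobolev inequality give
\begin{equation}
\sup|\nabla^a\Rm|_\nu\le F(\rho),\qquad a\le l.
\label{sob}
\end{equation}
By the Gauss equation, (C) then holds with $w$ depending only on a bound for $\rho$.

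Our slices will move with velocity $\varepsilon\nu+Y$, where $\varepsilon\in[0,1]$ is constant on each slice and $Y$ is a time dependent vector field defined near it. Up to a tangential relabelling, this is the shiftless motion with lapse $\varepsilon-g(Y,\nu)$. Call $Y$ \emph{$A$-bounded} if at each point of the slice either $Y$ vanishes to infinite order, or
\[
|\nabla^aY|_\nu\le A\quad(a\le l+2),\qquad|\nabla^a\Rm|_\nu\le A\quad(a\le m+1).
\]

\stat{Lemma 1}{If $Y$ is $A$-bounded throughout the motion, then $|d\rho/dt|\le F(\rho,A)$. Moreover, given $j$ and $A$, there are $j'>j$ and $\varepsilon_*>0$ such that $\rho(0)\le j$ and $\varepsilon\le\varepsilon_*$ imply $\rho(t)<j'$ for $0\le t\le1$, as long as the motion lasts.}

\pf Along the trajectories, with $e$ running over an orthonormal tangent frame,
\begin{equation}
\partial_th=2\varepsilon K+(\mathcal L_Yg)^\top,\qquad
\nabla_t\nu=-\sum_eg(\nabla_eY,\nu)\,e .
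\label{normal}
\end{equation}
The contribution of $\varepsilon\nu$ to $\partial_tK$ has the form $\varepsilon(K*K+\Rm)$. That of $Y$ to $\partial_tK(X,X')$ is
\[
-g\big(\nabla^2_{X,X'}Y+\Rm(Y,X)X',\nu\big)-K(X,X')\,g(\nabla_\nu Y,\nu).
\]
On the components of a space-time tensor adapted to the slice, $D$ acts as $\nabla+K*$. Differentiating and commuting with $\partial_t$, we get
\begin{equation}
\partial_tD^aK=\nabla Y*D^aK+P_a+\varepsilon\Big(\sum_{b\le a}D^bK*D^{a-b}K+P'_a\Big).
\label{dK}
\end{equation}
Here $P_a$ and $P_a'$ are polynomials in $D^bK$ $(b<a)$ and $\nabla^b\Rm$ $(b\le a)$, and each term of $P_a$ also has one factor $\nabla^bY$ with $b\le a+2$. For $a\le l$ the last bracket is at most $F(\rho)$, by (\ref{sob}). Also $|dQ/dt|\le C(A)+\varepsilon F(\rho)$.

The derivative of $E$ is linear in the velocity. By (\ref{normal}) and $A$-boundedness, $Y$ contributes at most $C(A)$ times the volume. For the velocity $\nu$ we use the Bianchi wave equations
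\[
\Box\nabla^a\Rm=\sum_{b\le a}\nabla^b\Rm*\nabla^{a-b}\Rm,\qquad a<m .
\]
In each product one factor has order at most $l$, so the right side is bounded in $L^2$ by $F(\rho)$. In a Gaussian foliation $\nabla\nu=K$, and the energy identity gives $|dE/dt|\le F(\rho)$. Altogether $|dE/dt|\le C(A)e^{nQ/2}+\varepsilon F(\rho)$. This proves the first claim.

As long as $\varepsilon F(\rho)\le1$, Gronwall's inequality bounds $Q,K,DK,\dots,D^lK$ and $E$ in turn on $[0,1]$, in terms of $j$ and $A$ alone. Take $j'$ larger than the resulting bound on $\rho$, and then $\varepsilon_*F(j')\le1$. A continuity argument gives the second claim. \done

Next we compare different developments. A \emph{path} is a piecewise smooth family of slices. If $N$ is its normal velocity, which may have either sign, its \emph{cost} is
\[
\sup\rho+\int\sup\big(|N|+|DN|\big)\,dt .
\]

\stat{Lemma 2}{Let $z_\alpha\to z$, and take paths of bounded cost in $M(z_\alpha)$ starting at the initial slices. For large $\alpha$ they are paths in a fixed compact subset of $M(z)$, made of uniformly spacelike graphs bounded in $C^{l+2}$. Their costs with respect to $g$ and $g_\alpha$ differ by $o(1)$.}

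\pf It suffices to argue along subsequences. In a compact set, and with bounded tilt, the bounds on $D^aK$ bound the graphs in $C^{l+2}$, and the claim about costs follows from (B). So only position and tilt need control.

Let $L$ bound the costs. Divide each path into a fixed number of pieces, on each of which the integral in the cost is at most a number $\vartheta(L)$ chosen below. Suppose that the claim holds up to the slices $S_\alpha$ at which some piece begins. We may assume that they converge in $C^2$. As slices of $M(z)$ they eventually have $\rho\le L+1$, so each has a collar of width $w(L)$ in $M(z)$. Fix one of these collars, with index so large that all later $S_\alpha$ lie in $|s|<w/4$ and have tilt $v<2$ relative to $\partial_s$.

The collar is compact, so $g_\alpha\to g$ on it. Along the normal trajectories of the piece, for large $\alpha$,
\[
|\dot s|\le C(L)|N|v,\qquad|\dot v|\le C(L)\big(|DN|v+|N|v^2\big).
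\]
If $\vartheta$ is small, the piece stays in $|s|<w/2$ with $v<3$. Induction over the pieces completes the proof. \done

We also need covariant cutoff functions. Let $\mathcal P$ be the space of smooth triples $(h,K,f)$ on $\Sigma$, with $f$ a scalar and no constraint imposed. It is an open subset of a Fr\'echet space. ``Invariant'' refers to the diffeomorphisms of $\Sigma$.

\stat{Lemma 3}{Let $\mathcal F_0,\mathcal F_1$ be disjoint, relatively closed, invariant subsets of an invariant set $\mathcal Y\subset\mathcal P$. There is a smooth invariant function on a neighbourhood of $\mathcal Y$, with values in $[0,1]$, equal to $0$ on $\mathcal F_0$ and to $1$ on $\mathcal F_1$.}

\pf Take $\omega_0\in\mathcal P$, with metric $h_0$, and a neighbourhood $\mathcal U$ of it. We use an embedding by eigenfunctions, as in \cite{BBG}. Choose $J$ so that the Laplacian of $h_0$ has a gap after its $J$th eigenvalue, and so that an orthonormal basis of the first $J$ eigenfunctions gives an embedding $\iota_0:\Sigma\to\mathbb R^J$. Let $\pi$ be the projection of a tubular neighbourhood onto $\iota_0(\Sigma)\cong\Sigma$.

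For every $\omega$ with the same gap open, these orthonormal bases $\iota$ form an $O(J)$ orbit that depends smoothly on $\omega$. If $\iota$ embeds $\Sigma$ as the graph of a normal section $\xi_\iota$ over $\iota_0(\Sigma)$, let $\omega^\iota$ be the push-forward of $\omega$ by $\pi\circ\iota$. Define
\[
b(\omega)=\int\beta\big(\|\xi_\iota\|^2+\|\omega^\iota-\omega_0\|^2\big)\,d\iota ,
\]
with Haar measure and with the integrand zero in all other cases. The norms are $L^2$ Sobolev norms of high order, and $\beta\ge0$ is smooth, supported near $0$, with $\beta(0)>0$. Where the integrand is nonzero, $\pi\circ\iota$ is nearly an isometry from $h$ to $h_0$. The graph condition and the gap therefore persist on the closure of that set, and $b$ is smooth. It is invariant, positive at $\omega_0$, and zero outside the orbit of $\mathcal U$.

Cover $\mathcal Y$ by the positivity sets of countably many such functions $b_i$, each of which misses $\mathcal F_0$ or misses $\mathcal F_1$. Put $\tilde b_i=b_i\prod_{i'<i}\zeta(1/i-b_{i'})$, where $\zeta\ge0$ is smooth and positive exactly on $(0,\infty)$. On the union of the positivity sets this family is locally finite and has positive sum. Add the terms for which $b_i$ vanishes on $\mathcal F_0$, and divide by the full sum. \done

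We now say what it means to have room to advance. A \emph{slab} is an embedding of $[-1,1]\times\Sigma$ into a development such that the leaves $\{\tau=\mathrm{const}\}$ are slices and $\partial_\tau$ is future timelike. Let $T$ be the unit normal of the leaves. The \emph{norm} of the slab is the largest of the $C^{m+10}$ norms of the metric and its inverse, in a fixed finite atlas, and of the suprema of $|g(\partial_\tau,\partial_\tau)|^{-1/2}$ and $|g^{-1}(d\tau,d\tau)|^{-1/2}$.

For the rest of this section fix an integer $k\ge1$. All slabs have norm less than $3k$, and $C_k$ denotes constants depending only on $k$. Causal curves in a slab have coordinate speed at most $C_k$. We can therefore fix $\eta=\eta(k)<1/10$ so small that any two points $x\ll r$ of the \emph{layer} $|\tau|<5\eta$ lie, with all causal curves between them, in a convex normal neighbourhood with uniform bounds. In particular, for such points:
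\begin{itemize}
\item $d(x,r)^2$ is smooth, and its derivatives up to order $l+3$ are bounded by $C_k$.
\item $r=\exp_xX$ with $|X|_T\le C_k$, and the differential of $\exp_x$ at $X$ and its inverse are bounded by $C_k$.
\item Parallel transport along this geodesic changes $|\cdot|_T$ by a factor at most $C_k$. Its unit tangent has tilt at most $C_k/d(x,r)$ relative to $T$.
\end{itemize}

Different slabs may be strongly boosted relative to each other. The next lemma bounds the boost to the future of a slice of bounded curvature. It is an elementary relative of Bartnik's gradient estimate \cite{Bartnik}. For $x\in J^+(S_0)$, let $u_0(x)$ be the unit tangent at $x$ of a maximizing geodesic from the slice $S_0$ to $x$, with $u_0=\nu$ on $S_0$.

\stat{Lemma 4}{Let $S_0$ have $|K|\le j$ and lie in the future of the leaf $\tau=-4\eta$ of a slab. At every point of the layer that belongs to $J^+(S_0)$, the tilt between $u_0$ and $T$ is at most $C(j,k)$.}

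\pf On $S_0$ let $v=-g(\nu,T)$. Then $|Dv|\le jv+C_kv^2$, and $|D\tau|\ge v/C_k$ where $v\ge2$. From a point of the layer with $v>2$, follow $-D\tau$ along $S_0$. While $v\ge2$ we have $|dv/d\tau|\le C_k(j+v)$. The curve must reach $v=2$ before $\tau$ has dropped by $9\eta$, since $S_0$ is compact and does not reach $\tau=-4\eta$. Gronwall's inequality bounds the starting value of $v$. A maximizing geodesic from $S_0$ is normal to $S_0$, so the general case follows by parallel transport. \done

Put $\delta=\eta/(2k)$ and fix $L>0$. For $c=1,2,3$, let $O_c$ be the set of pairs $(z,r)$, with $r\in M(z)$ and initial slice $S$, for which $d(S,r)>\delta/c$ and there is a slab such that
\begin{equation}
\begin{gathered}
\text{its norm is }<ck,\qquad|\tau(r)|<c\eta,\qquad\{\tau=-c\eta\}\subset I^-(S),\\
S\text{ is joined to }\{\tau=0\}\text{ by a path of cost }<cL .
\end{gathered}
\label{target}
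\end{equation}
Then $O_1\subset O_2\subset O_3$. If $(z,r)\in O_3$ we call $r$ a \emph{target} of $S$.

Let $u_r=\nabla d(\cdot,r)$, the future unit vector pointing to $r$. Where $d(\cdot,r)\ge\delta/4$ in the layer, $u_r$ has tilt at most $C_k$. So there is $\gamma=\gamma(k)\ge1$ with $|\nabla^2d(\ell,\ell)|\le\gamma\,g(u_r,\ell)^2$ there, for all null $\ell$. Define a smooth function $G$ by $G(s)=0$ for $s\le\delta/4$ and
\[
G'(s)=\mathrm{const}\cdot e^{\gamma s}e^{-1/(s-\delta/4)}\quad(s>\delta/4),\qquad G(\delta)=2 .
\]
Then $G''\ge\gamma G'$, and hence $G'\ge G$. For a target $r$, the function
\[
f_r(x)=G\big(d(x,r)\big)
\]
is smooth in the future of the leaf $\tau=-4\eta$. It is convex along null geodesics there, because
\[
\nabla^2f_r(\ell,\ell)=G''g(u_r,\ell)^2+G'\nabla^2d(\ell,\ell)\ge0 .
\]

We say that $(z_\alpha,r_\alpha)\to(z,r)$ if $z_\alpha\to z$ and $r_\alpha\to r$ under the identification (B).

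\stat{Lemma 5}{The sets $O_c$ are open. If $(z_\alpha,r_\alpha)\in O_c$ with $c\le2$ and $z_\alpha\to z$, then a subsequence converges to a point of $O_{c+1}$. The map $(z,r)\mapsto(z,f_r|_S)$ is an equivariant topological embedding of $O_3$ into $\mathcal P$.}

\pf The conditions defining $O_c$ are strict and concern a compact set, so openness follows from (B).

For the second claim, prolong the paths in (\ref{target}) through the leaves of their slabs. This adds at most $C_k$ to the cost. By Lemma 2 the slabs eventually lie in a compact subset of $M(z)$, and their normals lie in a compact set of vectors. The embeddings $\Phi_\alpha$ defining them thus have bounded differentials with bounded inverses. The transformation law of the Christoffel symbols then bounds $\Phi_\alpha$ in $C^{m+11}$. Consequently $\Phi_\alpha^*(g-g_\alpha)\to0$ in $C^{m+10}$. Along a subsequence $r_\alpha\to r$, and the maximizing geodesics from $S$ to $r_\alpha$ converge, so $d(S,r)\ge\delta/c$. The slab and the path belonging to one sufficiently large $\alpha$ now show that $(z,r)\in O_{c+1}$.

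The map into $\mathcal P$ is continuous, because short geodesics depend continuously on the metric in $C^\infty$. If $y$ is any maximum point of $f_r|_S$, then
\[
r=\exp_y\big(G^{-1}(f_r(y))\,\nu\big).
\]
So the map is injective. Maximum points of uniformly convergent functions accumulate only at maximum points of the limit, so this formula and (B) show that the inverse is continuous. \done

By Lemma 5 the closure of $O_1$ lies in $O_2$. Lemma 3 therefore gives an invariant function $\chi(z,r)\in[0,1]$ on $O_3$, equal to $1$ on $O_1$ and to $0$ outside $O_2$. The closure of $O_2$ lies in $O_3$, so we may extend $\chi$ by zero. In a given development we write it as $\chi(S,r)$, and it is smooth in $(S,r)$. For an integer $p\ge2$ define, near $S$,
\begin{equation}
Z(x)=\int\chi(S,r)f_r(x)^p\,dv_g(r),\qquad W=(1+Z)^{1/p},\qquad Y=\nabla W .
\label{W}
\end{equation}
The use of a volume integral follows Geroch's construction of time functions \cite{Geroch}.

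By Lemma 5, for all data near $z$ the integration is confined to one compact set of targets of $S$. Hence $W$ is smooth on a fixed neighbourhood of $S$, and depends continuously on the data. It is an $L^p$ norm of nonnegative functions that are convex along null geodesics, so
\begin{equation}
\nabla^2W(\ell,\ell)\ge0\qquad\text{for null }\ell .
\label{convex}
\end{equation}
Such a sign condition on $\mathcal L_Yg$ is familiar from the study of causal symmetries \cite{GPS}. Here it will keep the slices from turning null. The lapse of the motion $\varepsilon\nu+Y$ is
\begin{equation}
N=\varepsilon+(1+Z)^{\frac1p-1}\int\chi\,f_r^{\,p-1}\,G'(d)\,\big[-g(u_r,\nu)\big]\,dv_g(r)\ \ge\ \varepsilon .
\label{lapse}
\end{equation}
It is a continuous covariant functional of $z$, since $z$ determines $M(z)$. From $G'\ge G$ we also get
\begin{equation}
N\ge\frac Z{1+Z}.
\label{push}
\end{equation}

\stat{Lemma 6}{(i) The field $Y$ is $A$-bounded, with $A$ depending only on $k$, $p$ and a bound for $\rho$.\\
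(ii) There is $t_*>0$, depending only on $k$, with the following property. Given $j$ and any sufficiently large $p$, there are $j'>j$ and $\varepsilon\in(0,1]$ such that slices which start with $\rho\le j$ and move with the lapse (\ref{lapse}) have $\rho<j'$ for $0\le t\le t_*$, as long as the motion lasts.\\
None of these constants, nor the lower bound on $p$, depends on $L$ or on the choice of $\chi$.}

\pf Let $\rho(S_0)\le j$ and put $\Delta_0=\eta/(3k)$. Consider first any slice $S\subset J^+(S_0)$ with $d(S_0,S)<\Delta_0$.

The slab of any target of $S$ has its leaf $\tau=-4\eta$ in $I^-(S_0)$. Otherwise a causal curve from $S_0$ could reach this leaf, follow $\partial_\tau$ up to $\tau=-3\eta$, and continue to $S$, with length greater than $\Delta_0$. Thus Lemma 4 applies to all these slabs.

Call $r$ \emph{active} at $x\in S$ if $\chi(S,r)\ne0$ and $d(x,r)\ge\delta/4$. If no point is active at $x$, then $Y$ vanishes there to infinite order. If $r$ is active, then $x$ lies in the layer of its slab. By Lemma 4, $r=\exp_xX$ with $|X|_{u_0}\le C(j,k)$, and the Jacobian of $\exp_x$ at $X$ is at most $C_k$. So the points active at $x$ fill a volume at most $V=V(j,k)$. Differentiating (\ref{W}), we find wherever some point is active
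\begin{equation}
|\nabla^aY|_{u_0}\le C(j,k,p)\quad(a\le l+2),\qquad
|\nabla^a\Rm|_{u_0}\le C(j,k)\quad(a\le m+1).
\label{Ybound}
\end{equation}
The case $S=S_0$ proves (i).

For (ii), take $p$ so large that $V^{1/p}\le2$. H\"older's inequality then gives
\begin{equation}
(1+Z)^{\frac1p-1}\int\chi f_r^{\,p-1}\,dv_g\le V^{1/p}\le2 .
\label{holder}
\end{equation}
Let $S_t$ be the moving slices and $\Delta(t)=d(S_0,S_t)$, a continuous nondecreasing function. Suppose that $\Delta_0/2\le\Delta(t)<\Delta_0$, and take a maximizing geodesic from $S_0$ to $S_t$. It meets $S_t$ normally at a point $x$. Stopping it at slightly earlier slices shows that the upper left derivative of $\Delta$ is at most $N(x)$.

If $r$ is active at $x$, this geodesic lies in the layer of the slab of $r$, and its length is at least $\Delta_0/2$. So $\nu(x)$, like $u_r(x)$, has tilt at most $C_k$ relative to that slab. Hence $-g(u_r,\nu)\le C_k$. Since also $G'(d)\le C_k$, (\ref{lapse}) and (\ref{holder}) give $N(x)\le C_k$, independently of $j$. There is therefore $t_*=t_*(k)\le1$ such that $\Delta<\Delta_0$ on $[0,t_*]$. In particular (\ref{Ybound}) holds on this interval.

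It remains to replace $u_0$ by $\nu$ in (\ref{Ybound}). Follow a trajectory of $\varepsilon\nu+Y$, and suppose that some $r$ is active on it at a time $t_1\le t_*$. The trajectory is future timelike and starts on $S_0$. It therefore lies in the layer of the slab of $r$ during all of $[0,t_1]$. Let $T$ belong to this slab and let $v=-g(\nu,T)$. By Lemma 4, $v(0)\le C(j,k)$, and $|Y|_T+|\nabla Y|_T\le C=C(j,k,p)$ along the trajectory. By (\ref{normal}),
\[
\dot v=\nabla^2W(\nu,T)-v\,\nabla^2W(\nu,\nu)-g\big(\nu,\nabla_{\varepsilon\nu+Y}T\big).
\]
Write $\nu=\ell+(v-\sqrt{v^2-1})\,T$. Then $\ell$ is null or zero, $|\ell|_T\le2v$, and the coefficient of $T$ is at most $1/v$. So (\ref{convex}) gives $\nabla^2W(\nu,\nu)\ge-C$, and
\[
\dot v\le Cv+C\varepsilon v^2 .
\]
For $\varepsilon$ small in terms of $j,k,p$, it follows that $v(t_1)\le C(j,k,p)$. Thus $Y$ is $A(j,k,p)$-bounded on $[0,t_*]$. Lemma 1 now supplies $j'$ and the final choice of $\varepsilon$. \done

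\section{Dynamics}

We assemble the lapse of the Theorem from the functionals (\ref{lapse}) and their time reverses, obtained by replacing $K$ with $-K$. Choose a sequence $(k_i,\pm_i)$, $i\ge1$, in which every pair of a positive integer and a sign occurs infinitely often. Start with $N_0=\varepsilon_0=1$, $j_0=0$ and $j_0'=B+2$. Inductively put $j_i=j'_{i-1}+1$, and apply Lemma 6 to $k_i$ and $j_i$ to obtain $p_i\ge i$, $j_i'$ and $\varepsilon_i$. Let $N_i$ be the lapse (\ref{lapse}) with these parameters and a number $L_i$ to be fixed shortly, reversed in time if the sign is negative.

Lemma 3 gives smooth invariant functions $\beta_i$, equal to $1$ for $\rho\le j_i'$ and to $0$ for $\rho\ge j_{i+1}$. Set $\theta_0=\beta_0$, $\theta_i=\beta_i-\beta_{i-1}$ and
\begin{equation}
\hat N=\sum_{i\ge0}\theta_iN_i .
\end{equation}
This is a locally finite convex combination, and $\hat N=N_i$ for $j_i\le\rho\le j_i'$. It is again of the form $\varepsilon-g(Y,\nu)$. By Lemma 6(i), on $\rho\le j_i'$ we have
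\begin{equation}
\hat N\ge\bar\varepsilon_i=\min_{i'\le i}\varepsilon_{i'},\qquad\hat N+|D\hat N|\le A_i ,
\label{Ai}
\end{equation}
where $A_i$ does not depend on $L_1,L_2,\dots$. We may therefore complete the definition, without circularity, by setting
\begin{equation}
L_i=1+i+j_i'+iA_i/\bar\varepsilon_i .
\label{Li}
\end{equation}

\medskip\noindent\textit{Local evolution.}
A smooth solution of (\ref{adm}) in $\C$ defines a globally hyperbolic vacuum development, which embeds in $M(z)$. Solutions with lapse $\hat N$ are therefore the same as motions of slices in $M(z)$ with normal velocity $\hat N$. For a graph $\tau=\sigma(t,x)$ the equation of motion is
\begin{equation}
\partial_t\sigma=\varepsilon\sqrt{-g^{-1}(\xi,\xi)}+\xi(Y),\qquad\xi=d\tau-d_x\sigma .
\label{HJ}
\end{equation}
The coefficients $\varepsilon$ and $Y$ depend on $\sigma$ only through the scalars $\theta_i$ and $\chi(S,r)$. These are smooth, so near a given graph they are Lipschitz in some norm $C^{a_0}$, uniformly for $r$ in a compact set. By (\ref{W}), $(\varepsilon,Y)$ is then a bounded Lipschitz function of the smooth graphs in a $C^{a_0}$ ball, with values in \emph{every} $C^a$.

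For prescribed time dependent coefficients, (\ref{HJ}) is a Hamilton--Jacobi equation and is solved by characteristics. On a short interval $[-t_1,t_1]$, two solutions with the same initial graph differ in $C^{a_0}$ by at most $Ct_1$ times the $C^{a_0+2}$ distance of their coefficients. Computing the coefficients from one curve of graphs and solving for the next is thus a contraction when $t_1$ is small. The iterates are bounded in every $C^a$. We obtain a unique local solution, which is smooth in $t$ because the right side of (\ref{HJ}) is a smooth function of $\sigma$.

If $z_\alpha\to z$, Lemma 5 and (B) bound the coefficients in every $C^a$, on a fixed ball of graphs and for all large $\alpha$. The coefficients converge whenever the graphs do. The solutions therefore exist on a common interval, are bounded in every $C^a$, and by uniqueness converge to the solution for $z$. Finitely many repetitions give continuous dependence on every compact interval of existence.

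\medskip\noindent\textit{Continuation.}
Let $S_t$, $t_-<t<t_+$, be a maximal solution. We claim that
\begin{equation}
t_+<\infty\quad\Longrightarrow\quad\rho\text{ is unbounded on }[0,t_+).
\label{cont}
\end{equation}
Suppose that $t_+$ is finite and $\rho$ is bounded. Only finitely many $N_i$ are then involved, and by (\ref{Ai}) the paths from $S_0$ to $S_t$ have bounded cost. So do their prolongations to the leaves of the slabs of all targets of $S_t$. Apply Lemma 2 with $z_\alpha=z$. The slices $S_t$ and all these slabs lie in a compact subset of $M(z)$, with normals in a compact set.

For active points we thus have $r=\exp_xX$, with $X$ in a compact set on which the differential of $\exp_x$ is uniformly invertible. Since $g$ is a fixed smooth metric, every derivative of $f_r$ at $x$ is bounded. Hence so is every derivative of $Y$ on $S_t$. For $a\ge1$, equation (\ref{dK}) is linear in $D^aK$, and by induction it bounds all derivatives of $K$. The graphs and their velocities are then bounded in every $C^a$. They converge to a smooth slice as $t\to t_+$, and the solution continues from it. This contradiction proves (\ref{cont}).

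\medskip\noindent\textit{The slices cover the development.}
Suppose that the open set $P=\bigcup_tI^-(S_t)$ is not all of $M(z)$. Take a splitting as in (A) with $S_0$ as a leaf. The complement of $P$ is closed and lies in $J^+(S_0)$, so $\tau$ attains its minimum on it at a point $q$. Translate $\tau$ so that $\tau(q)=0$. The region $|\tau|\le1$ is a slab of norm less than some integer $k$. Let $\eta,\delta,t_*$ belong to this $k$.

Let $r$ be the point with $\tau=\eta/2$ on the $\partial_\tau$ line through $q$. Since $q\in J^+(S_t)$,
\[
d(S_t,r)\ge d(q,r)>\delta\qquad\text{for all }t .
\]
The compact leaf $\tau=-\eta$ lies in $P$. It therefore lies in $I^-(S_t)$ for all $t$ after some $t_0\ge0$.

Let $x_t\in S_t$ be the foot of a maximizing geodesic to $r$. This geodesic is normal to $S_t$. Prolonging it back to slightly earlier slices gives
\begin{equation}
\frac d{dt}\,d(S_t,r)\le-\hat N(x_t)
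\label{approach}
\end{equation}
for the upper left derivative. The inequality can be integrated, because $d(S_t,r)$ is continuous. By (\ref{Ai}), if $\rho\le j_i'$ on $[0,t]$, then
\begin{equation}
t\le d(S_0,r)/\bar\varepsilon_i .
\label{duration}
\end{equation}
Together with (\ref{cont}), this shows that $\rho$ is unbounded on $[0,t_+)$.

Put $U=I^+(r)\cap\{\tau<\eta\}$, a set of positive volume. Consider any $i$ with $(k_i,\pm_i)=(k,+)$ which is so large that:
\begin{itemize}
\item $j_i$ exceeds $\rho$ on $[0,t_0]$;
\item $i$ exceeds both $d(S_0,r)$ and the cost of the path of leaves from $S_0$ to $\{\tau=0\}$;
\item $2^{p_i}\,\mathrm{vol}(U)\ge1$.
\end{itemize}
Let $t''$ be the first positive time at which $\rho=j_i'$, and $t'$ the last earlier time at which $\rho=j_i$. Then $t'>t_0$, and the lapse on $[t',t'']$ is $N_i$. Lemma 6 gives $t''-t'\ge t_*$.

For $t\in[t',t'']$, join $S_t$ to $S_0$ along the solution, and then to $\{\tau=0\}$ along the leaves. By (\ref{Ai}), (\ref{duration}) and (\ref{Li}), this path costs less than $L_i$. All the conditions defining $O_1$ therefore hold for $S_t$ and every $r'\in U$, so $\chi(S_t,r')=1$. Moreover $d(x_t,r')\ge d(x_t,r)>\delta$, so $f_{r'}(x_t)\ge2$. Hence $Z(x_t)\ge1$, and (\ref{push}) gives $\hat N(x_t)\ge1/2$.

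By (\ref{approach}), $d(S_t,r)$ drops by at least $t_*/2$ during $[t',t'']$. There are infinitely many such $i$, their intervals are disjoint, and $t_*$ is the same for all of them. This is impossible, because $d(S_0,r)$ is finite. Thus $P=M(z)$.

The same argument with time reversed, using the indices with negative sign, gives $\bigcup_tI^+(S_t)=M(z)$. Every point therefore lies on some $S_t$, and on only one because $\hat N>0$.

\medskip\noindent\textit{The time parameter.}
It remains to relabel the slices. Let $\dot\rho$ be the rate of change of $\rho$ under the lapse $\hat N$. By Lemmas 1 and 6(i) there are constants $\kappa_i\in(0,1]$ with $\kappa_i\hat N\le1$ and $\kappa_i|\dot\rho|\le1$ on $\rho\le j_{i+1}$. Let $\beta$ be a cutoff from Lemma 3, equal to $1$ for $\rho\le B$ and to $0$ for $\rho\ge B+1$. Define
\begin{equation}
N=\Big(\beta+(1-\beta)\sum_i\theta_i\kappa_i\Big)\hat N .
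\end{equation}
Since $\hat N=1$ for $\rho\le B+2$, we have $0<N\le1$, and (a) holds.

The factor is constant on each slice, so the maximal solutions consist of the same slices as before. Now $|d\rho/dt|$ is bounded by a constant. On a finite interval of the new time, $\rho$ is therefore bounded. The old time elapsed is also finite, because the factor is at most $1$. By (\ref{cont}) and its time reverse, the solution exists for all $t\in\mathbb R$. Uniqueness and continuous dependence are unaffected, which proves (b).

Finally, the normal trajectories map $\mathbb R\times\Sigma$ diffeomorphically onto $M(z)$ and pull its metric back to $-N^2dt^2+h(t)$. This proves (c) and completes the proof of the Theorem.

\section{Discussion}

The proposal of \cite{Maia} was to obtain a coordinate independent time by fixing the lapse and removing the shift. With $N=1$ this works near the initial slice. With the lapse constructed here it works on the whole maximal development, in both time directions and for all data on $\Sigma$. This includes space-times with symmetries, with black holes or Cauchy horizons, and those without slices of constant mean curvature.

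Because the rule is autonomous, the slices of each development are partitioned into global foliations. Starting again from any leaf reproduces the same foliation, and the same time up to an additive constant. Any isometry that preserves the initial slice and the time orientation preserves this time. Dependence on the initial slice cannot be removed in general: de Sitter space has no spacelike foliation invariant under all its isometries, since the isotropy group of a point fixes no timelike vector.

The result is an existence theorem. The functional $N$ is far from unique, and it is nonlocal, since it refers to a finite part of the development that the data determine. It is not meant as a numerical gauge. We do not know whether a local or an elliptic condition can have properties (b) and (c). The Theorem does not describe the boundary of the development, so it does not decide cosmic censorship or the conjectures on constant mean curvature foliations in \cite{Rendall}.

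Our treatment is classical and confined to closed vacuum universes. The flow is generated by the ADM Hamiltonian, which vanishes on the constraint set, and we make no use of the nonvanishing effective Hamiltonian of \cite{Maia}. The quantum problem of time is not addressed.

\end{document}
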